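\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\pica}{\Pi^1_1\textsf{-CA}_0}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\kb}{<_{\mathrm{KB}}}
\newcommand{\restr}[2]{#1 \mathbin{\upharpoonright} #2}

\begin{document}

\title{Inverse Goodstein sequences and leftmost paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

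\begin{abstract}
Abrusci, Girard and van de Wiele associated an inverse Goodstein sequence with every dilator and proved that it terminates. Uftring identified the point of termination with the $1$-fixed point of the dilator and concluded that termination for all dilators is equivalent to $\Pi^1_1$-comprehension over $\rca$. Through theorems of Freund and Rathjen, his proof rests on an ordinal analysis of Kripke-Platek set theory.

We give a short and direct proof of both the identification and the equivalence. It uses no ordinal analysis and no admissible sets. The main step assigns to each infinite tree $T$ a predilator whose $1$-fixed point contains the Kleene-Brouwer order of $T$, and which is a dilator unless $T$ has a leftmost path.
\end{abstract}

\maketitle

\section{Introduction}

A Goodstein sequence alternates between a change of base and the subtraction of~$1$. It always reaches zero \cite{Goodstein44}, but Peano arithmetic cannot prove this \cite{KP82}. Abrusci, Girard and van de Wiele \cite{AGV90} studied a transfinite variant, in which $1$ is added and the change of base is performed by an arbitrary dilator $D$ in the sense of Girard \cite{Girard81}. Writing $\iota_\delta^\gamma$ for the inclusion of $\delta$ into $\gamma$, their \emph{increasing $D$-sequence} is given by
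\begin{equation*}
	A_\gamma := \sup_{\delta < \gamma}\bigl(D(\iota_\delta^\gamma)(A_\delta) + 1\bigr).
\end{equation*}
It stops at the first ordinal $\gamma$ with $A_\gamma = D(\gamma)$. They proved that this ordinal, denoted by $\nu(D,0)$, always exists.

Weiermann conjectured that their theorem has the strength of $\Pi^1_1$-comprehension in reverse mathematics (see \cite{Simpson09} for background). Uftring \cite{Uftring} expressed the theorem in second order arithmetic by means of \emph{termination points}, identified these with the \emph{$1$-fixed points} of Freund and Rathjen \cite{FR}, and confirmed the conjecture. His results \cite[Theorems~4.3 and~4.7]{Uftring} read as follows; the definitions are recalled in Section~\ref{sec:definitions}.

\begin{theorem}[$\rca$]\label{thm:correspondence}
	Let $D$ be a predilator. A linear order $X$ is a strong termination point of some $D$-sequence $(A_x)_{x \in X}$ if and only if it is a $1$-fixed point of $D$ with some embedding $\pi: X \to D(X)$. In either direction, the passage is given by $\pi(x) = D(\iota_{\restr{X}{x}}^X)(A_x)$.
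\end{theorem}

\begin{theorem}[$\rca$]\label{thm:main}
	The following are equivalent:
	\begin{enumerate}[label=(\alph*)]
		\item $\Pi^1_1$-comprehension.
		\item Every dilator has a well founded strong termination point.
		\item Every dilator has a well founded termination point.
	\end{enumerate}
\end{theorem}

Almost all of the difficulty lies in deriving (a), and the existing proof of this direction extends over several papers. Uftring reduces it to the corresponding statement about $1$-fixed points. Freund and Rathjen \cite{FR} reduce that statement to Freund's theorem on Bachmann-Howard fixed points. For the latter, one first derives arithmetical transfinite recursion and passes to a set theory \cite{Freund20}. There, one builds search trees over the constructible hierarchy and applies cut elimination and collapsing for Kripke-Platek set theory \cite{Freund19}. This produces admissible sets, which finally yield $\Pi^1_1$-comprehension. More recent reversals in this area also invoke Freund's theorem \cite{AFW} or carry out an ordinal analysis of their own \cite{FKM}.

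In this article, we replace the whole chain by one recursion over the nodes of a tree (Lemma~\ref{lem:embedding}). To our knowledge, this is the first proof of the reversal that does not depend on ordinal analysis. We prove all other parts of the two theorems as well, and use no earlier result on termination points or fixed points. Besides the usual coding of dilators, we import only two classical facts: Kleene's normal form theorem, and the characterization of $\aca$ by ordinal exponentiation due to Girard and Hirst.

Several ingredients are known. Our predilator is a Shoenfield tree \cite{Shoenfield61} with its Kleene-Brouwer order, as in Normann's proof of Girard's theorem that the notion of dilator is $\Pi^1_2$-complete \cite[Annex~8.E]{GirardII}. That leftmost paths yield $\Pi^1_1$-comprehension is due to Marcone \cite{Marcone96}. Embeddings into fixed points have been built by recursion on codes in work of Freund and Rathjen on normal functions and $\Pi^1_1$-induction \cite{FreundSingle, FRDerivatives}. What we add is the observation that these fit together: the ordinal labels that certify a path as leftmost belong to nodes on its left, and this is exactly what the range condition of a $1$-fixed point asks for.

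In Section~\ref{sec:definitions}, we fix definitions and conventions.

In Section~\ref{sec:correspondence}, we prove Theorem~\ref{thm:correspondence} by a condensed form of Uftring's argument.

In Section~\ref{sec:existence}, we obtain well founded $1$-fixed points from $\Pi^1_1$-comprehension and identify them with $\nu(D,0)$. Here we shorten the construction in \cite[Section~2]{FR} and the argument in \cite[Remark~3.1]{FR}.

In Section~\ref{sec:reversal}, we give the new proof of the reversal.

\section{Termination points in second order arithmetic}\label{sec:definitions}

For a linear order $X$ and $x \in X$, let $\restr{X}{x} := \{y \in X \mid y < x\}$. For finite $a \subseteq X$, we write $a < x$ or $a \leq x$ if the inequality holds for all elements of $a$. The order $1 + X$ extends $X$ by a least element $\bot$. Products are ordered lexicographically, with priority on the first coordinate. Recall from $\rca$ that, in a well order, non-empty subsets have least elements and weakly descending sequences are eventually constant. By the latter fact, the product of two well orders is a well order.

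A \emph{predilator} is an endofunctor $D$ on the category of linear orders and embeddings, together with a natural assignment of finite \emph{supports} $\supp(\sigma) \subseteq X$ to the elements $\sigma \in D(X)$, such that
\begin{equation*}
	\rng(D(f)) = \{\sigma \in D(X) \mid \supp(\sigma) \subseteq \rng(f)\}
\end{equation*}
holds for each embedding $f: Y \to X$. It is a \emph{dilator} if $D(X)$ is well founded whenever $X$ is. We use the standard coding (cf.~\cite[Section~2]{Freund20}): $D$ is given by its restriction to finite orders, and an element of $D(X)$ is a pair $(a, \tau)$ of its support $a \subseteq X$ and an element $\tau \in D(|a|)$ with full support. Then $D(X)$ is uniformly computable from $D$ and $X$, and we have the following:
\begin{enumerate}[label=(P\arabic*)]
	\item If $Y$ is a suborder of $X$, then $D(Y)$ is the suborder of all $\sigma \in D(X)$ with $\supp(\sigma) \subseteq Y$, and $D(\iota_Y^X)$ is the inclusion.
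	\item As a natural number, $\sigma \in D(X)$ is larger than all elements of $\supp(\sigma)$.
\end{enumerate}
In $\rca$, a predilator with a $\Delta^0_1$-definition is isomorphic to its coded version, by a natural isomorphism that preserves supports \cite[Section~2]{FreundPilot}. We identify the two.

By (P1), a family $(A_x)_{x \in X}$ with $A_x \in D(\restr{X}{x})$ is the same as a map $\pi: X \to D(X)$ with $\supp(\pi(x)) < x$, and the equation in Theorem~\ref{thm:correspondence} becomes $\pi(x) = A_x$. In this notation, \cite[Definition~3.2]{Uftring} takes the following form.

\begin{definition}
	Consider a predilator $D$, a linear order $X$ and a map $\pi: X \to D(X)$. For $x \in X$, put
	\begin{equation*}
		C_x := \{\sigma \in D(X) \mid \supp(\sigma) < x \text{ and } \pi(y) < \sigma \text{ for all } y < x\}.
	\end{equation*}
	The pair $(X, \pi)$ is a \emph{termination point} of $D$ if
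	\begin{enumerate}
		\item[(1)] $\pi(x)$ is the least element of $C_x$, for each $x \in X$, and
		\item[(2)] each $\sigma \in D(X)$ admits an $x \in X$ with $\sigma \leq \pi(x)$.
	\end{enumerate}
	It is \emph{strong} if, in addition,
	\begin{enumerate}
		\item[(3)] there is a \emph{height function} $h: X \to \n$, i.e., one with $h(y) < h(x)$ whenever $y \in \supp(\pi(x))$, and
		\item[(4)] for each $\sigma \in D(X)$, there is a least element in
		\begin{equation*}
			U_\sigma := \{x \in X \mid \supp(\sigma) \leq x \text{ and } \sigma \leq \pi(x)\}.
		\end{equation*}
	\end{enumerate}
\end{definition}

Note that (1) entails
\begin{equation}\label{eq:basic}
	\text{$\pi$ is an embedding, and $\supp(\pi(x)) < x$ holds for all $x \in X$.}\tag{$\dagger$}
\end{equation}
The next lemma is \cite[Lemma~3.3]{Uftring}. It shows that (b) and (c) of Theorem~\ref{thm:main} are equivalent.

\begin{lemma}[$\rca$]\label{lem:strong}
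	Well founded termination points are strong.
\end{lemma}

\begin{proof}
	If $\sigma \leq \pi(x)$, then the maximum of $\supp(\sigma) \cup \{x\}$ lies in $U_\sigma$. So (4) follows from (2) and well foundedness. For (3), define finite sets by
	\begin{equation*}
		S_0(x) := \{x\} \quad \text{and} \quad S_{n+1}(x) := \bigcup \{\supp(\pi(y)) \mid y \in S_n(x)\}.
	\end{equation*}
	As long as these sets are non-empty, their maxima descend by \eqref{eq:basic}. Hence we can compute the least number $h(x)$ with $S_{h(x)}(x) = \emptyset$. For $y \in \supp(\pi(x))$, we have $S_n(y) \subseteq S_{n+1}(x)$ for all $n$, and thus $h(y) < h(x)$.
\end{proof}

The following notion is due to Freund and Rathjen \cite{FR}. We use the formulation with height functions from \cite[Definition~4.1]{Uftring}.

\begin{definition}
	Let $\pi: X \to D(X)$ be an embedding that satisfies (3). By recursion on heights, define finite sets
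	\begin{equation*}
		G(\sigma) := \bigcup \bigl\{\{\pi(x)\} \cup G(\pi(x)) \bigm| x \in \supp(\sigma)\bigr\} \subseteq D(X).
	\end{equation*}
	The pair $(X, \pi)$ is a \emph{$1$-fixed point} of $D$ if $\rng(\pi) = \{\sigma \in D(X) \mid G(\sigma) < \sigma\}$.
\end{definition}

\section{The correspondence with $1$-fixed points}\label{sec:correspondence}

Given $\pi: X \to D(X)$, we call $\sigma \in D(X)$ \emph{normal} if $\pi(x) < \sigma$ holds for all $x \in \supp(\sigma)$. Theorem~\ref{thm:correspondence} is the equivalence of (a) and (b) below. In later sections, we work with~(c).

\begin{proposition}[$\rca$]\label{prop:normal}
	For a predilator $D$, a linear order $X$ and a map $\pi: X \to D(X)$, the following are equivalent:
	\begin{enumerate}[label=(\alph*)]
		\item $(X, \pi)$ is a strong termination point.
		\item $(X, \pi)$ is a $1$-fixed point.
		\item $\pi$ is an embedding with a height function, and its range is the set of normal elements.
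	\end{enumerate}
\end{proposition}

\begin{proof}
	Each statement implies (3) and \eqref{eq:basic}; in the case of (b) and (c), this is because $y \in \supp(\pi(x))$ gives $\pi(y) < \pi(x)$. So we may assume (3) and \eqref{eq:basic}. Then every $\pi(x)$ is normal, and induction on heights yields $G(\pi(x)) < \pi(x)$. Hence $G(\sigma) < \sigma$ holds precisely when $\sigma$ is normal. This shows that (b) and (c) are equivalent.

	``(a) $\Rightarrow$ (c)'': Let $\sigma$ be normal and put $x := \min U_\sigma$. Any $y$ with $\sigma \leq \pi(y)$ satisfies $\supp(\sigma) < y$, by normality, and hence lies in $U_\sigma$. It follows that $\supp(\sigma) < x$ and that $\pi(y) < \sigma$ for all $y < x$. Thus $\sigma \in C_x$, and (1) gives $\pi(x) \leq \sigma \leq \pi(x)$.

	``(c) $\Rightarrow$ (a)'': By \eqref{eq:basic}, we have $\pi(x) \in C_x$. Any $\sigma \in C_x$ is normal, so that $\sigma = \pi(z)$ for some $z$. The definition of $C_x$ excludes $z < x$. Thus $\pi(x) \leq \sigma$, which proves (1). It remains to check (4), as it implies (2). If $\sigma$ is normal, then $\pi^{-1}(\sigma)$ is least in $U_\sigma$. Otherwise, $\sigma \leq \pi(y)$ holds for some $y \in \supp(\sigma)$, and then $\max \supp(\sigma)$ is least in~$U_\sigma$.
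\end{proof}

\section{Existence and well foundedness}\label{sec:existence}

A fixed point can be built by going through all codes and keeping the normal ones.

\begin{proposition}[$\rca$]\label{prop:existence}
	Every predilator $D$ has a $1$-fixed point.
\end{proposition}

\begin{proof}
	We recursively define finite linear orders $X_n$, on subsets of $\{0, \dots, n-1\}$, such that $X_n$ is a suborder of $D(X_n)$. Let $X_0$ be empty. If the number $n$ is an element of $D(X_n)$ that lies above all elements of its support in the order of $D(X_n)$, let $X_{n+1}$ be the suborder $X_n \cup \{n\}$ of $D(X_n)$. Otherwise, let $X_{n+1} := X_n$. In both cases, (P1) yields a chain of suborders
	\begin{equation*}
		X_n \subseteq X_{n+1} \subseteq D(X_n) \subseteq D(X_{n+1}).
	\end{equation*}
	The order $X := \bigcup_n X_n$ exists, since its restriction to numbers below $n$ is $X_n$. The inclusion $\pi: X \to D(X)$ is an embedding. By (P2), the identity is a height function, and any $n \in D(X)$ already lies in $D(X_n)$. Hence $n$ was added to $X$ if and only if it is normal. Now Proposition~\ref{prop:normal} applies.
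\end{proof}

\begin{proposition}[$\pica$]\label{prop:wf}
	Every $1$-fixed point $(X, \pi)$ of a dilator $D$ is well founded.
\end{proposition}

\begin{proof}
	Let $I$ be the set of all $x \in X$ at which an infinite descending sequence begins. Then $W := X \setminus I$ is a well order, and so is $D(W)$. The same holds for
	\begin{equation*}
		J := \{y \in I \mid \supp(\pi(y)) \subseteq W\},
	\end{equation*}
	which $\pi$ embeds into $D(W)$. Given $x \in I$, choose $y$ of least height among the elements of $I$ below $x$. The elements of $\supp(\pi(y))$ lie below $y$ and have smaller height, so they belong to $W$. Thus there is an element of $J$ below each element of~$I$. In particular, the well order $J$ has no least element. So $J$ is empty, and hence so is~$I$.
\end{proof}

This also gives the set-theoretic form of the correspondence, without any restriction on the size of the dilator.

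\begin{corollary}[$\zfc$]
	For every dilator $D$, the ordinal $\nu(D,0)$ exists and is isomorphic to each $1$-fixed point of $D$.
\end{corollary}

\begin{proof}
	Represent the elements of $D(X)$ by pairs $(a, \tau)$ as before. To obtain a $1$-fixed point without using codes, modify the proof of Proposition~\ref{prop:existence}: let $X_{n+1}$ consist of \emph{all} elements of $D(X_n)$ that lie above their support, and take the least $n$ with $x \in X_n$ as the height of $x$. The proofs of Propositions~\ref{prop:normal} and~\ref{prop:wf} do not use countability. So each $1$-fixed point is isomorphic to a termination point $(\alpha, \pi)$ on an ordinal $\alpha$. Identify each $D(\gamma)$ with its order type and view $\pi(\gamma)$ as an element of $D(\gamma)$. Then (1) is the recursion that defines the increasing $D$-sequence, so that $A_\gamma = \pi(\gamma) < D(\gamma)$ for all $\gamma < \alpha$. Finally, (2) says $A_\alpha = D(\alpha)$.
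\end{proof}

\section{From termination to leftmost paths}\label{sec:reversal}

We derive $\Pi^1_1$-comprehension from the existence of well founded $1$-fixed points in the following steps:
\begin{itemize}
	\item We secure arithmetical comprehension. (Lemma~\ref{lem:aca})
	\item For an infinite tree $T$, we define a predilator $D_T$ that is a dilator if $T$ has no leftmost path. (Lemma~\ref{lem:dilator})
	\item We embed $T$ into any $1$-fixed point of $D_T$. (Lemma~\ref{lem:embedding})
\end{itemize}
It follows that a tree without a leftmost path has no path at all, which will suffice.

For a linear order $Y$, let $\omega^Y$ be the set of finite weakly descending sequences in~$Y$. It is ordered lexicographically, with proper initial segments being smaller. By a theorem of Girard \cite[Theorem~5.4.1]{Girard87} and Hirst \cite[Theorem~2.6]{Hirst94}, $\rca$ proves that arithmetical comprehension holds if $\omega^Y$ is well founded for every well order~$Y$. The following use of this theorem parallels \cite[Section~3]{Freund20}. We write $y * s$ for the sequence with first entry $y$ and remainder $s$.

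\begin{lemma}[$\rca$]\label{lem:aca}
	If every dilator has a well founded $1$-fixed point, then arithmetical comprehension holds.
\end{lemma}

\begin{proof}
	Given a well order $Y$, consider the dilator $D(X) := 1 + Y \times X$ with $\supp(\bot) = \emptyset$ and $\supp((y,x)) = \{x\}$. Let $(X, \pi)$ be a well founded $1$-fixed point. We define $c: \omega^Y \to X$ recursively by
	\begin{equation*}
		c(\langle\rangle) := \pi^{-1}(\bot) \quad \text{and} \quad c(y * s) := \pi^{-1}((y, c(s))).
	\end{equation*}
	This map is total by $\Sigma^0_1$-induction over the final segments of a given sequence, because the arguments of $\pi^{-1}$ are normal. Indeed, $\pi(c(s)) < (y, c(s))$ is clear for empty~$s$. For $s = y' * s'$, we have $\pi(c(s)) = (y', c(s'))$ with $y' \leq y$, and $c(s') < c(s)$ holds by~\eqref{eq:basic}.

	The definition gives $c(s) < c(t)$ if $s$ is empty and $t$ is not, or if $s$ has a smaller first entry than $t$. Moreover, $c(s) < c(t)$ implies $c(y * s) < c(y * t)$. So $c$ is an embedding, and $\omega^Y$ is well founded.
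\end{proof}

A \emph{tree} over a linear order $Z$ is a set of finite sequences in $Z$ that is closed under initial segments. Paths are always infinite. For finite or infinite sequences $s$ and $t$, we write $s \ll t$ (``$s$ is left of $t$'') if there is a position $i$ in both with $\restr{s}{i} = \restr{t}{i}$ and $s(i) < t(i)$. A path $f$ of a tree is \emph{leftmost} if the tree has no path $g \ll f$. The \emph{Kleene-Brouwer order} is the linear order on finite sequences given by
\begin{equation*}
	s \kb t \quad :\Longleftrightarrow \quad s \ll t \text{ or $s$ properly extends $t$.}
\end{equation*}
We recall a standard fact (cf.~\cite[Lemma~V.1.3]{Simpson09}).

\begin{lemma}[$\aca$]\label{lem:kb}
	If a tree over a well order is ill founded with respect to $\kb$, then it has a path.
\end{lemma}

\begin{proof}
	Let $(s_k)_{k \in \n}$ be descending. By induction on $n$, almost all $s_k$ share an initial segment of length $n$: if this holds for $n$, then almost all $s_k$ properly extend that segment, and their entries $s_k(n)$ descend weakly, so that they are eventually constant. The union of these initial segments is an arithmetically defined path.
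\end{proof}

Fix an infinite tree $T$ over $\n$. List its nodes without repetition as $t_0, t_1, \dots$, such that each node comes after its proper initial segments (e.g., in the order of their codes). The lengths then satisfy
\begin{equation*}
	|t_n| \leq n.
\end{equation*}
The following tree searches for a path of $T$, together with a ranking of the nodes to the left of that path. The label $x_i$ is the proposed rank of $t_i$.

\begin{definition}
	For a linear order $X$, let $D_T(X)$ be the tree over $\n \times (1 + X)$ that consists of all sequences
	\begin{equation*}
		\bigl\langle (s(0), x_0), \dots, (s(k-1), x_{k-1}) \bigr\rangle
	\end{equation*}
	such that $s \in T$ has length $k$ and all $i, j < k$ satisfy:
	\begin{equation}\label{eq:rank}
		\text{if $t_j \ll s$ and $t_i$ properly extends $t_j$, then $x_i < x_j$.}\tag{R}
	\end{equation}
	We order $D_T(X)$ by $\kb$. The support of a sequence is the set of its labels $x_i \neq \bot$, and embeddings act on these labels.
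\end{definition}

Since embeddings preserve and reflect both \eqref{eq:rank} and $\kb$, this defines a predilator.

\begin{lemma}[$\aca$]\label{lem:dilator}
	If $T$ has no leftmost path, then $D_T$ is a dilator.
\end{lemma}

\begin{proof}
	Suppose that $D_T(X)$ is ill founded for a well order $X$. By Lemma~\ref{lem:kb}, it has a path $i \mapsto (f(i), x_i)$. Then $f$ is a path of $T$, and by assumption there is a path $g \ll f$. Write $\restr{g}{k} = t_{i(k)}$. For all large $k$, we have $t_{i(k)} \ll f$, so that \eqref{eq:rank} yields $x_{i(k+1)} < x_{i(k)}$. This is impossible in the well order $1 + X$.
\end{proof}

We come to the step that replaces the ordinal analysis.

\begin{lemma}[$\rca$]\label{lem:embedding}
	The order $(T, \kb)$ embeds into every $1$-fixed point $(X, \pi)$ of~$D_T$.
\end{lemma}

\begin{proof}
	By recursion on $n$, we will find $c_n \in X$ with $\pi(c_n) = \sigma_n$, where $\sigma_n$ is the sequence of length $|t_n|$ with entries
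	\begin{equation*}
		\sigma_n(i) :=
		\begin{cases}
			(t_n(i), c_i) & \text{if } t_i \ll t_n,\\
			(t_n(i), \bot) & \text{otherwise.}
		\end{cases}
	\end{equation*}
	Suppose that $c_0, \dots, c_{n-1}$ have been found. As $|t_n| \leq n$, they determine $\sigma_n$. As $|t_i| \leq i$, the case distinction at position $i$ only refers to the first $i$ entries of the node. So for $l, m \leq n$, if $t_l$ and $t_m$ agree on their first $k$ entries, then so do $\sigma_l$ and $\sigma_m$. Hence $\sigma_l$ properly extends $\sigma_m$ if $t_l$ properly extends $t_m$. Also, $t_l \ll t_m$ implies $\sigma_l \ll \sigma_m$, since first coordinates have priority. Together, we get
	\begin{equation}\label{eq:monotone}
		t_l \kb t_m \quad \Longrightarrow \quad \sigma_l \kb \sigma_m \qquad \text{for } l, m \leq n.\tag{M}
	\end{equation}

	We first check $\sigma_n \in D_T(X)$. Let $i, j < |t_n|$ be such that $t_j \ll t_n$ and $t_i$ properly extends $t_j$. Then $t_i \ll t_n$ holds as well, so the labels at positions $i$ and $j$ are $c_i$ and~$c_j$. By \eqref{eq:monotone}, we have $\pi(c_i) = \sigma_i \kb \sigma_j = \pi(c_j)$. Thus $c_i < c_j$, as \eqref{eq:rank} demands.

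	Next, $\sigma_n$ is normal: any element of its support has the form $c_i$ with $i < n$ and $t_i \ll t_n$, and \eqref{eq:monotone} gives $\pi(c_i) = \sigma_i \kb \sigma_n$. So we can set $c_n := \pi^{-1}(\sigma_n)$.

	This recursion is effective, and the existence of $\langle c_0, \dots, c_{n-1} \rangle$ is a $\Sigma^0_1$-statement. Hence the sequence $(c_n)_{n \in \n}$ exists in $\rca$. By \eqref{eq:monotone} and since $\pi$ is an embedding, so is $t_n \mapsto c_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:strong} and Proposition~\ref{prop:normal}, both (b) and (c) say that every dilator has a well founded $1$-fixed point. This follows from (a) by Propositions~\ref{prop:existence} and~\ref{prop:wf}.

	Conversely, assume that every dilator has a well founded $1$-fixed point. By Lemma~\ref{lem:aca}, we may work in $\aca$. Then every tree $T$ over $\n$ with a path has a leftmost path. Otherwise, $D_T$ would be a dilator by Lemma~\ref{lem:dilator}, and Lemma~\ref{lem:embedding} would embed $(T, \kb)$ into a well order. But the initial segments of a path descend with respect to $\kb$.

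	It remains to deduce (a), as in \cite{Marcone96}. Let $\varphi(n)$ be a $\Pi^1_1$-formula, possibly with parameters. Kleene's normal form theorem \cite[Lemma~V.1.4]{Simpson09} provides, in $\aca$, a sequence of trees $R_n$ over $\n$ such that $\varphi(n)$ holds if and only if $R_n$ has no path. Let the tree $R'_n$ consist of the sequences $0 * s$ with $s \in R_n$ and of all finite sequences of ones, including the empty sequence. Fix a pairing bijection $p: \n^2 \to \n$ that is increasing in its second argument, and call $k \mapsto s(p(n,k))$ the \emph{$n$-th column} of a finite or infinite sequence $s$. Let $T$ be the tree of all finite sequences whose $n$-th column lies in $R'_n$ for every $n$.

	The constant sequence with value $1$ is a path of $T$, so there is a leftmost path~$f$. If $f(p(n,0)) = 0$, then the rest of the $n$-th column of $f$ is a path of $R_n$. If $f(p(n,0)) = 1$, then $R_n$ has no path $g$, since replacing the $n$-th column of $f$ by $0 * g$ would produce a path of $T$ to the left of $f$. Therefore,
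	\begin{equation*}
		\{n \in \n \mid \varphi(n)\} = \{n \in \n \mid f(p(n,0)) = 1\}
	\end{equation*}
	exists as a set.
\end{proof}

\begin{remark}
	Over $\aca$, the same argument proves the hard direction of Freund's theorem \cite{Freund19, Freund20}: $\Pi^1_1$-comprehension holds if every dilator has a well founded Bachmann-Howard fixed point. Such a fixed point of $D_T$ comes with a map $\vartheta: D_T(X) \to X$ for which $\sigma < \tau$ and $\supp(\sigma) < \vartheta(\tau)$ imply $\vartheta(\sigma) < \vartheta(\tau)$. In the proof of Lemma~\ref{lem:embedding}, assume inductively that $t_i \mapsto c_i$ preserves the order for $i < n$. Then $\sigma_n$ lies in $D_T(X)$, and we put $c_n := \vartheta(\sigma_n)$. For $l, m \leq n$, a side induction on $l$ shows that $t_l \kb t_m$ implies $c_l < c_m$. Indeed, each element of $\supp(\sigma_l)$ has the form $c_i$ with $i < l$ and $t_i \kb t_l \kb t_m$. So it lies below $c_m = \vartheta(\sigma_m)$, and \eqref{eq:monotone} gives the claim.
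\end{remark}

\end{document}
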